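\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Hs}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\V}{\mathcal V}
\newcommand{\Oo}{\mathcal O}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\QED}{\hfill{\bf Q.E.D.}\medskip}

\title{\Large\bf HKT metrics without symmetry on Swann bundles\\ and twistor spaces of class $G_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ivanov and Minchev related HKT structures with a special homothety on the Swann bundle of a QKT manifold to standard metrics with skew-symmetric Nijenhuis tensor (class $G_1$) on its twistor space. We remove from this correspondence the QKT metric, the form of the twistor metric and the special homothety. The twistor space of any quaternionic manifold has a real $G_1$ metric if and only if the quotient of a Swann bundle by a dilation has some HKT metric. Over a compact base we replace all symmetry by a sharp growth condition. With no condition on the metric, we show that the Swann bundle of every QKT manifold of dimension at least $12$ is HKT. The converse holds for compact manifolds whose twistor space has $H^1(Z,\Oo)=0$, and we show that it fails in general.
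\\[4mm]
{\bf Running title:} HKT metrics on Swann bundles
\\[2mm]
{\bf Keywords.} Quaternionic manifolds, HKT, QKT, Swann bundle, Twistors.
\end{abstract}

\section{Introduction and statement of the results}

A quaternionic manifold is a manifold $M$ of dimension $4n$ with a rank three subbundle $Q\subset{\rm End}(TM)$ which is preserved by a torsion-free connection and has local bases $(J_1,J_2,J_3)$ obeying the quaternion relations. Such bases are called admissible. For $n=1$ we also require the half of the Weyl tensor acting on $Q$ to vanish. Let $g$ be a metric for which all $J_\alpha$ are orthogonal. A QKT structure is given by a metric connection which preserves $Q$ and whose torsion is a 3-form of type (1,2)+(2,1) for every $J_\alpha$. When a global admissible basis is parallel, one speaks of an HKT structure. Both geometries come from supersymmetric sigma models with Wess-Zumino term \cite{HP,HOP}. HKT spaces with a special homothety come from quantum mechanics with $D(2,1;\alpha)$ symmetry \cite{MS}.

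Two bundles are attached to $M$. The twistor space $Z$ is the sphere bundle of $Q$. It has a complex structure $\I_1$ \cite{Sa}, and reversing $\I_1$ on the fibres gives the almost complex structure $\I_2$ of Eells and Salamon \cite{ES}. The Swann bundle $U_D$ has fibre $\HH^*/\{\pm1\}$ and depends on a torsion-free connection $D$ preserving $Q$. It is hypercomplex when $D$ satisfies an instanton condition \cite{Sw,PPS}. Its quotients by a dilation, twisted by abelian instantons, are the hypercomplex manifolds of Joyce \cite{Jo}. We call them Joyce bundles.

Poon and Swann \cite{PS} showed that HKT spaces with $D(2,1;\alpha)$ symmetry, $\alpha\ne0,-1$, fibre over QKT spaces of instanton type. They inverted the construction when a certain curvature form is non-degenerate. The case $\alpha=-1$ is studied in \cite{OPS}, and recent examples on circle bundles over 3-Sasakian manifolds are in \cite{Ma}. The Gray-Hervella classes \cite{GH} of the standard metrics $h_c$ on $Z$ were studied in \cite{Mu,AGI} in the absence of torsion. Ivanov and Minchev \cite[Theorem 5.2 b)]{IM} joined the two subjects. They proved that, for a QKT manifold, $(Z,h_c,\I_2)$ is of class $G_1$, i.e.\ has totally skew-symmetric Nijenhuis tensor, if and only if the Swann bundle has an HKT structure with special homothety. There both metrics are built from the given QKT metric, and $\alpha<0$.

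Our aim is to free this theorem of its hypotheses. We start from a quaternionic manifold with no metric. Every Hermitian metric $h$ on $(Z,\I_1)$ defines a structure $\I_2$. We determine all $h$ compatible with the real structure of $Z$ for which $(h,\I_2)$ is of class $G_1$ (Theorem~\ref{twistor}). Such a metric exists if and only if one, and then every, Joyce bundle of $M$ has an HKT metric of any kind (Theorem~\ref{main}). For compact $M$ of dimension four this is equivalent to positivity of the Yamabe constant. A single homothetic dilation suffices to produce $D(2,1;\alpha)$ symmetry, for every real $\alpha$ including $\alpha=0$ (Theorem~\ref{homothety}).

We then drop all symmetry. Let $M$ be compact and let $r$ be the radius in the fibres of $\pi:U_D\to M$. The $G_1$ condition holds for a connection conformal to $D$ if and only if $U_D$ has an HKT metric near infinity for which $\|d\pi\|\to0$. If $H^1(Z,\Oo)=0$, the bound $\|d\pi\|=o(r)$ is enough (Theorem~\ref{growth}). Both bounds are sharp.

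Finally we impose no condition on the HKT metric. We prove that every QKT manifold of dimension at least $12$ is of instanton type (Theorem~\ref{auto}). The Swann bundle of a QKT manifold is HKT if and only if the base is of instanton type, with no assumption on the curvature (Theorem~\ref{exist}). Conversely, if $M$ is compact, $H^1(Z,\Oo)=0$ and a Swann bundle is HKT, then $M$ is QKT (Theorem~\ref{converse}). This converse is false without the cohomological assumption: we construct a compact quaternionic 20-manifold with an HKT Swann bundle and no QKT metric (Theorem~\ref{example}). For manifolds such as this one we have no criterion for the existence of an unrestricted HKT metric on $U_D$.

\section{Quaternionic and QKT manifolds}

All manifolds are connected. The triple $(\alpha,\beta,\gamma)$ is a cyclic permutation of $(1,2,3)$, $J_0=id$, and $J_\alpha\theta=-\theta\circ J_\alpha$ for a 1-form $\theta$. Types of forms and vectors refer to $J_1$ unless we say otherwise.

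A {\it Hermitian form} is a symmetric bilinear form $g$, of any signature, which is invariant under all $J_\alpha$. We put $F_\alpha=g(J_\alpha\cdot,\cdot)$ and $\Omega_g=F_2+iF_3$; this is a (2,0)-form. A 2-form is an {\it instanton} if it has type (1,1) for every $J_\alpha$. A 1-form $\theta$ is an {\it instanton 1-form} if $d\theta$ is an instanton.

To a bilinear form $B$ we attach three 2-forms $B_\alpha$ and a Hermitian form $\widehat B$:
\begin{equation}\label{hat}
\begin{split}
B_\alpha(Y,W)&=B(W,J_\alpha Y)-B(Y,J_\alpha W),\\
\widehat B(Y,Y)&=\sum_{\mu=0}^3B(J_\mu Y,J_\mu Y)=B_1(Y,J_1Y)+B_1(J_2Y,J_3Y).
\end{split}
\end{equation}
For 1-forms we write $\theta*\theta'=\widehat{\theta\otimes\theta'}$. The last expression in (\ref{hat}), applied to the 2-form $J_2\theta\wedge J_3\theta$, gives $\theta*\theta$.

\begin{lem}\label{alg}
The form $B_2+iB_3$ has no $(0,2)$-part, and the following are equivalent.
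\begin{itemize}
\item[a)] The skew-symmetric part $A$ of $B$ is an instanton.
\item[b)] Each $B_\alpha$ has type $(1,1)$ for $J_\alpha$.
\item[c)] After each cyclic permutation of the basis, $(B_2+iB_3)^{2,0}=\frac12\Omega_g$ for some Hermitian form $g$.
\end{itemize}
In that case $g=\widehat B$.
\end{lem}
\pf The identity
$B_\alpha(Y,W)-B_\alpha(J_\alpha Y,J_\alpha W)=-2A(J_\alpha Y,W)-2A(Y,J_\alpha W)$
shows that a) and b) are equivalent. The operator $J_2+iJ_3$ kills (0,1)-vectors and equals $2J_2$ on (1,0)-vectors. This gives the first claim and, for $Y,W$ of type (1,0),
$$(B_2+iB_3)(Y,W)=\tfrac12\Omega_{\widehat B}(Y,W)-2A(J_2Y,W)-2A(Y,J_2W).$$
So a) implies c) with $g=\widehat B$.

Assume c) and take $W=J_2\bar Y$. Then $\Omega_g(Y,W)$ and $\Omega_{\widehat B}(Y,W)$ are real, while the terms in $A$ are imaginary. Hence $A(V,J_\alpha V)+A(J_\beta V,J_\gamma V)=0$ for all real $V$. Write $A=A_0+\sum a_\alpha(J_\alpha\cdot,\cdot)$ with $A_0$ an instanton and $a_\alpha$ Hermitian. The last equation reads $a_\alpha(V,V)=0$. \QED

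Let $S\to M$ be the $SO(3)$-bundle of admissible bases. From now on $D$ denotes a torsion-free connection preserving $Q$. It defines connection forms $\sigma_\alpha$ and horizontal 2-forms $\rho_\alpha$ on $S$ by
\begin{equation}\label{str}
DJ_\alpha=2\sigma_\beta\otimes J_\gamma-2\sigma_\gamma\otimes J_\beta,\qquad
d\sigma_\alpha=2\sigma_\beta\wedge\sigma_\gamma+\rho_\alpha .
\end{equation}
We omit pull-backs from the notation. We use two facts from \cite{AM}; see also \cite[Section 5]{PS}.
\begin{itemize}
\item The connections $D$ form an affine space over the 1-forms. We normalize it so that $D+\theta$ has connection forms $\sigma_\alpha+J_\alpha\theta$.
\item There is a bilinear form $B$ on $M$ with $\rho_\alpha=B_\alpha$. Its skew-symmetric part is a non-zero multiple of the curvature of $D$ on $\Lambda^{4n}T^*M$.
\end{itemize}

\noindent{\bf Definition.} {\em We call $D$ an {\bf instanton connection} if $B$ satisfies the conditions of Lemma~\ref{alg}. We put $R_D=\widehat B$, and call an instanton connection {\bf positive} if $R_D>0$. The connections $D+du$ are said to be {\bf conformal} to $D$.}

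\medskip

A connection which preserves a volume form is an instanton connection, so these always exist. For the Levi-Civita connection of a quaternionic K\"ahler metric, or of any compatible metric when $n=1$, one has $R_D=\frac{Scal}{4n(n+2)}\,g$.

Put $\Hs_D\theta=\widehat{D\theta}$. From (\ref{str}) we get
\begin{equation}\label{dJ}
d(J_\alpha\theta)=(D\theta)_\alpha+2\sigma_\beta\wedge J_\gamma\theta-2\sigma_\gamma\wedge J_\beta\theta ,
\end{equation}
and therefore
\begin{equation}\label{change}
\rho_\alpha^{D+\theta}=\rho_\alpha+(D\theta)_\alpha-2J_\beta\theta\wedge J_\gamma\theta,\qquad
R_{D+\theta}=R_D+\Hs_D\theta-2\,\theta*\theta .
\end{equation}
By Lemma~\ref{alg}, the instanton connections form an affine space over the instanton 1-forms.

On a hypercomplex manifold with structures $I_\alpha$, we call a Hermitian form $G$ {\it closed} if $\partial\Omega_G=0$. A Hermitian metric is HKT if and only if it is closed, and its torsion is then $\pm I_1dF_1$ \cite{GP}. Closedness is a linear condition, and it is unchanged by a constant rotation of $(I_1,I_2,I_3)$.

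We write $\Hs$ for the operator $\Hs_D$ of the Obata connection. In this case (\ref{dJ}) reads $d(I_\alpha\xi)=(D\xi)_\alpha$. If $\xi$ is an instanton 1-form, Lemma~\ref{alg} gives $\Omega_{\Hs\xi}=2\partial(I_2\xi+iI_3\xi)$, so {\it $\Hs\xi$ is closed}. This is the potential construction of \cite{GP,OPS}. We also have $\Hs(f\xi)=f\Hs\xi+df*\xi$.

We call $(g,D)$ a {\it QKT pair} if the metric $g$ has a QKT connection which agrees with $D$ on $Q$. Every QKT structure comes from a unique pair, and it is {\it of instanton type} when $D$ is an instanton connection \cite[Section 5]{PS}. The next lemma is a pointwise form of the criterion of \cite{GP}; compare \cite{Iv,MCS}. In it, $d^D\Omega_g$ denotes $d\Omega_g$ computed at each point in a local basis which is $D$-parallel at that point.

\begin{lem}\label{pair}
$(g,D)$ is a QKT pair if and only if $(d^D\Omega_g)^{3,0}=0$ for every admissible basis.
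\end{lem}
\pf Suppose that there is a QKT connection, with torsion $T$. On (1,0)-vectors, $d^D\Omega_g(Y_1,Y_2,Y_3)$ is the cyclic sum of $-2T(Y_1,Y_2,J_2Y_3)$. Up to a factor this is the (3,0)-part of $J_2\cdot T$, where $J_2$ acts as a derivation. The 3-forms of type (1,2)+(2,1) for all $J_\alpha$ form an $sp(1)$-module, so this part vanishes.

Conversely, take $D$-normal coordinates at $x$ and a local basis which is parallel at $x$. The $J_\alpha$ are constant to first order. So the first order Taylor polynomial $g'$ of $g$ is Hermitian for a constant hypercomplex structure. The form $\partial\Omega_{g'}$ has constant coefficients and vanishes at $x$. Hence $g'$ is HKT near $x$, with torsion $T=\pm J_1d^DF_1$ at $x$. This formula defines a smooth 3-form of the required type. The metric connection of $g$ with torsion $T$ satisfies $\nabla J_\alpha=0=DJ_\alpha$ at $x$, since this involves only 1-jets. \QED

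\section{Swann bundle and curvature of QKT manifolds}

The Swann bundle of $D$ is $U_D=\R\times S$. We denote its projection by $\pi$, the coordinate on $\R$ by $t$, and put $r=e^t$. Its almost hypercomplex structure is defined by
$$I_\alpha dt=\sigma_\alpha,\qquad I_\alpha\sigma_\beta=\sigma_\gamma,\qquad I_\alpha\theta=J_\alpha\theta\quad(\theta\in T^*M).$$
The field $X=\partial/\partial t$ generates the dilations and preserves every $I_\alpha$. The fields $I_\alpha X$ generate the action of $SO(3)$, and
$$L_{I_\alpha X}I_\alpha=0,\qquad L_{I_\alpha X}I_\beta=-2I_\gamma .$$
The substitution $t'=t+u$ identifies $U_D$ with $U_{D+du}$. The Swann bundle of a QKT manifold is that of its pair.

The (1,0)-forms are spanned by $dt+i\sigma_1$, $\Theta=\sigma_2+i\sigma_3$ and the forms $\theta+iJ_1\theta$. By (\ref{str}),
\begin{equation}\label{dTheta}
d(dt+i\sigma_1)=\bar\Theta\wedge\Theta+i\rho_1,\qquad d\Theta=2i\sigma_1\wedge\Theta+\rho_2+i\rho_3 .
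\end{equation}
By (\ref{dJ}), $d(\theta+iJ_1\theta)$ has no (0,2)-part. With Lemma~\ref{alg} we recover the known fact \cite{PPS,PS} that {\it $U_D$ is hypercomplex if and only if $D$ is an instanton connection}.

Let $D$ be an instanton connection. Applying (\ref{hat}) to (\ref{str}) and (\ref{dJ}), we find for a 1-form $\theta$ on $M$
\begin{equation}\label{H1}
\Hs\theta=\Hs_D\theta+4\,dt*\theta,\qquad \Hs(dt+\theta)=R_{D+\theta}+2\,(dt+\theta)*(dt+\theta).
\end{equation}
Let $\psi$ be a function on $\R\times M$, let $d_M\psi$ be its differential along $M$, and put $\phi=\psi_t+2\psi$. The Leibniz rule gives
\begin{equation}\label{H2}
\Hs d\psi=\Hs_Dd_M\psi+\psi_tR_D+2\,dt*d_M\phi+\phi_t\,dt*dt .
\end{equation}
In particular, for functions $v$ on $M$ and $w$ on $\R$,
\begin{gather}
\Hs d(e^{-2t}v)=e^{-2t}\,\square v,\qquad \square v:=\Hs_Ddv-2vR_D,\label{H3}\\
\Hs(e^{-2t}w\,dt)=e^{-2t}(wR_D+w'\,dt*dt).\label{H4}
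\end{gather}
Here $\square$ is the Baston operator \cite{Ba,Al}. By (\ref{change}), $\square e^{-2u}=-2e^{-2u}R_{D+du}$.

\begin{pro}\label{closed}
Let $D$ be an instanton connection and $g$ a Hermitian metric on $M$. Then $(g,D+\theta)$ is a QKT pair if and only if on $U_D$
\begin{equation}\label{lee}
\partial(e^{-2t}\Omega_g)=2\,\theta^{1,0}\wedge e^{-2t}\Omega_g .
\end{equation}
In particular, $(g,D)$ is a QKT pair if and only if $e^{-2t}g$ is closed.
\end{pro}
\pf Mark the connection forms of $D'=D+\theta$ by a prime. By (\ref{str}),
$$d\Omega_g=d^{D'}\Omega_g+2i\sigma_1'\wedge\Omega_g-2i\Theta'\wedge F_1 .$$
The last term has type (2,1). Since $\sigma_1'=I_1(dt+\theta)$, we have $(i\sigma_1')^{1,0}=(dt+\theta)^{1,0}$. Take the (3,0)-part and use Lemma~\ref{pair}. \QED

It follows that $(e^{2u}g,D+du)$ is a QKT pair whenever $(g,D)$ is, as was shown in \cite{Iv}. By (\ref{H3}), $e^{-2t}R_D$ is closed. So $(R_D,D)$ is a QKT pair for every positive $D$.

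\begin{thm}\label{auto}
Every QKT manifold of dimension $4n\ge12$ is of instanton type.
\end{thm}
\pf We argue as for the Lee form of a locally conformally K\"ahler manifold. Write the pair as $(g,D+\theta)$ with $D$ an instanton connection. Applying $\partial$ to (\ref{lee}) gives $(d\theta)^{2,0}\wedge\Omega_g=0$ for every admissible basis. The form $\Omega_g$ is symplectic on $T^{1,0}M$, which has dimension $2n\ge6$. So multiplication by $\Omega_g$ is injective on (2,0)-forms, and $d\theta$ is an instanton. \QED

\noindent{\bf Remark 1.} By \cite[Theorem 3.8]{IM}, the $*$-Ricci tensors of every QKT manifold with $n\ge3$ are therefore symmetric. The bound on $n$ is sharp. On $\HH^2$ let $D$ be flat, $x_j={\rm Re}\,q_j$ and $g=e^{x_1x_2}|dq_1|^2+|dq_2|^2$. Then (\ref{lee}) holds with $\theta=\frac12x_1dx_2$, and $d\theta$ is not an instanton.

\section{Almost Hermitian geometry of the twistor space}

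We have $Z=S/SO(2)$, the projection being $(J_1,J_2,J_3)\mapsto J_1$. We pull forms back to $Z$ by local sections. The (1,0)-forms of the complex structure $\I_1$ are spanned by $\Theta$ and the forms $\theta+iJ_1\theta$. This structure does not depend on $D$, and the fibres are rational curves with normal bundle $\Oo(1)^{2n}$ \cite{Sa}.

Let $h$ be any Hermitian metric on $(Z,\I_1)$ and let $\V$ be the vertical bundle. Define $\I_2$ to be $\I_1$ on $\V^\perp$ and $-\I_1$ on $\V$. We call $h$ {\it real} if the antipodal map $J\mapsto-J$ preserves $\V^\perp$; this holds whenever that map is an isometry. We call $h$ a {\it $G_1$ metric} if $(Z,h,\I_2)$ is of class $G_1$. Both properties are conformally invariant.

\begin{thm}\label{twistor}
Let $M$ be a quaternionic manifold. The real $G_1$ metrics on $Z$ are exactly the conformal multiples of the metrics
$$h_D=\sigma_2^2+\sigma_3^2+\tfrac12R_D,$$
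where $D$ is a positive instanton connection. In particular, each of them is conformal to a standard twistor metric of a QKT structure on $M$.
\end{thm}
\pf After a conformal change we have $h=\Theta'\bar\Theta'+k$. Here $\Theta'$ is a (1,0)-form for $\I_1$ which agrees with $\Theta$ on $\V$, and $k$ is a $J_1$-invariant metric on the pull-back of $TM$. We identify this pull-back with $\V^\perp$.

Let $\bar v$ be the vertical field with $\bar\Theta(\bar v)=1$ and $\Theta(\bar v)=0$. Let $Y,W,W'$ be sections of $\V^\perp\otimes\mathbb C$ of type (1,0). These fields span the (1,0)-vectors of $\I_2$. The $G_1$ condition says that $\nu(a,b,c)=h([a,b],c)$ is totally skew-symmetric on them.

Since $\I_1$ is integrable, $\nu(Y,W,W')=0$. Along a fibre, (\ref{str}) gives $(dJ_1)Y=-2i\bar\Theta\,J_2Y$. Differentiating $J_1Y=iY$ along $\bar v$, we see that the (0,1)-part of the projection of $[\bar v,Y]$ to $M$ is $-J_2Y$. Thus
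\begin{gather*}
\nu(\bar v,Y,\bar v)=\tfrac12\Theta'([\bar v,Y]),\qquad \nu(Y,W,\bar v)=-\tfrac12d\Theta'(Y,W),\\
\nu(\bar v,Y,W)=-k(J_2Y,W).
\end{gather*}
So $h$ is a $G_1$ metric if and only if
\begin{equation}\label{G1}
\Theta'([\bar v,Y])=0,\qquad d\Theta'(Y,W)=2k(J_2Y,W).
\end{equation}

The first equation says that $\V^\perp$ is a holomorphic complement of $\V$ along each fibre. Over $x\in M$, such complements form an affine space over $H^0(\mathbb{CP}^1,\Oo(-1)^{2n}\otimes\Oo(2))$, which has complex dimension $4n$. Fix $D$ and consider the forms
\begin{equation}\label{compl}
\Theta'=\Theta+J_2\theta+iJ_3\theta,\qquad\theta\in T_x^*M\otimes\mathbb C .
\end{equation}
They define holomorphic complements: for real $\theta$ by (\ref{dTheta}) applied to $D+\theta$, and for complex $\theta$ by linearity. They are distinct, so they exhaust the affine space. The antipodal map is covered by $(J_1,J_2,J_3)\mapsto(-J_1,J_2,-J_3)$, and it replaces $\theta$ by $\bar\theta$. Hence, for real $h$, the first equation holds exactly when $\V^\perp$ is the horizontal distribution of some $D$.

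For this $D$, the second equation becomes $(\rho_2+i\rho_3)(Y,W)=2k(J_2Y,W)$. Its left side is skew-symmetric, which forces $k$ to be $J_2$-invariant. The equation then reads $(\rho_2+i\rho_3)^{2,0}=\Omega_k$. By Lemma~\ref{alg} it holds if and only if $D$ is an instanton connection and $R_D=2k$. \QED

\noindent{\bf Remark 2.} Suppose that $\I_2$ is defined by the horizontal distribution of a connection $D$, as in \cite{IM}, and let $h$ be any metric compatible with it. Then $\nu(\bar v,Y,\bar v)=-h(J_2Y,\bar v)$ for horizontal $Y$. So the class $G_1$ forces horizontal and vertical vectors to be orthogonal, and Theorem~\ref{twistor} covers all such metrics.

\medskip

\noindent{\bf Remark 3.} Reality cannot be omitted. On a flat torus $\HH/\ZZ^4$ take $\theta=i\,dx$ in (\ref{compl}), where $x={\rm Re}\,q$. The formulas (\ref{change}) and (\ref{dTheta}) extend to complex $\theta$ and give $R_{D+\theta}=2\,dx*dx$. So (\ref{G1}) holds with $k=|dq|^2$. Yet the torus has no positive connection, by Corollary~\ref{yamabe} below.

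\section{HKT metrics with one symmetry}

In this section and the next, $D$ is an instanton connection. The average over $SO(3)$ of an HKT metric on $U_D$ is again HKT, because $SO(3)$ acts by rotating $(I_1,I_2,I_3)$. The following identity needs no assumption on $L_XG$. For a special homothety it gives the potentials of \cite{PS,OPS}.

\begin{lem}\label{key}
Let $G$ be an $SO(3)$-invariant HKT metric on an invariant open subset of $U_D$. Put $\eta=G(X,\cdot)$ and $f=G(X,X)$. Then $\eta$ is an instanton 1-form, and
$$\Hs\eta=L_XG+2G,\qquad L_X\eta=df .$$
\end{lem}
\pf We have $L_{I_1X}\Omega_G=2i\Omega_G$ and $\iota_X\Omega_G=I_2\eta+iI_3\eta$. Apply Cartan's formula to $\Omega_G$ and the field $\frac12(X-iI_1X)$. Since $\partial\Omega_G=0$, its (2,0)-part is
$$(dI_2\eta+i\,dI_3\eta)^{2,0}=\tfrac12\Omega_{L_XG+2G}.$$
The same holds after cyclic permutations. By Lemma~\ref{alg}, applied to the Obata derivative of $\eta$, the form $d\eta$ is an instanton and $\Hs\eta=L_XG+2G$.

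The form $\eta$ is invariant and vanishes on $I_1X$, so $\iota_{I_1X}d\eta=0$. As $d\eta$ has type (1,1), also $\iota_Xd\eta=0$. Hence $L_X\eta=df$. \QED

Following \cite{PS}, $X$ is a {\it special homothety of type $(a,-2)$} for $G$ if $G$ is $SO(3)$-invariant and $L_XG=aG$. This is $D(2,1;\alpha)$ symmetry with $\alpha=-(a+2)/2$.

\begin{thm}\label{homothety}
Let $a\in\R$ and $\ell>0$. The following are equivalent.
\begin{itemize}
\item[a)] $U_D$ has an HKT metric which is multiplied by $e^{a\ell}$ under the single dilation $t\mapsto t+\ell$.
\item[b)] $U_D$ has an HKT metric for which $X$ is a special homothety of type $(a,-2)$.
\item[c)] There is a QKT pair $(g,D+\theta)$ with $R_{D+\theta}=(a+2)g$, where $\theta$ is exact if $a\ne0$ and an instanton 1-form if $a=0$.
\end{itemize}
\end{thm}
\pf Clearly b) implies a). Given $G$ as in a), let $G_s$ be its pull-back under $t\mapsto t+s$. The average of $\int_0^\ell e^{-as}G_s\,ds$ over $SO(3)$ is a metric as in b).

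Assume b). Lemma~\ref{key} gives $\Hs\eta=(a+2)G$ and $a\eta=df$.

If $a=0$, then $f$ is constant, and we scale $G$ so that $f=1$. Then $\eta=dt+\theta$ for an instanton 1-form $\theta$ on $M$. By (\ref{H1}), $R_{D+\theta}$ is the restriction of $2G$ to the common kernel of the forms $I_\mu\eta$. So it is positive, and c) holds with $g=\frac12R_{D+\theta}$.

If $a\ne0$, then $f=e^{a(t+u)}$ for a function $u$ on $M$. After replacing $D$ by $D+du$ we have $\eta=e^{at}dt$. Hence
\begin{equation}\label{cone}
G=e^{at}(dt*dt+g)
\end{equation}
for a Hermitian metric $g$ on $M$. By (\ref{H4}), the equation $\Hs\eta=(a+2)G$ says that $R_D=(a+2)g$. If $a\ne-2$, then $e^{-2t}g$ is a multiple of $e^{-2t}R_D$. If $a=-2$, it equals $G-\Hs(te^{-2t}dt)$. In both cases it is closed, and c) follows from Proposition~\ref{closed}.

Assume c). For $a=0$ take $G=\Hs(dt+\theta)$. For $a\ne0$ we may assume $\theta=0$. Then the metric (\ref{cone}) equals $\Hs(e^{at}dt)/(a+2)$ if $a\ne-2$, and $\Hs(te^{-2t}dt)+e^{-2t}g$ if $a=-2$. So it is closed. \QED

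Let $P\to M$ be a principal $\R/\ell\ZZ$-bundle with a connection form $\sigma_0$ whose curvature is an instanton. The {\it Joyce bundle} is $P\times_MS$, with the hypercomplex structure obtained by writing $\sigma_0$ in place of $dt$ \cite{Jo,PPS}. For trivial $P$ and $\sigma_0=dt$ it is $U_D/\ell\ZZ$. Locally $\sigma_0=dt+\theta_0$ and the Joyce bundle is $U_{D-\theta_0}$. So Lemma~\ref{key} holds on it, and so does the second formula in (\ref{H1}) with $\sigma_0$ in place of $dt$.

\begin{thm}\label{main}
For any quaternionic manifold $M$ the following are equivalent.
\begin{itemize}
\item[a)] The twistor space has a real $G_1$ metric.
\item[b)] $M$ has a positive instanton connection.
\item[c)] Some Joyce bundle of $M$ has an HKT metric.
\item[d)] Every Joyce bundle of $M$ has an HKT metric.
\end{itemize}
\end{thm}
\pf Theorem~\ref{twistor} shows that a) and b) are equivalent, and d) implies c). Consider a Joyce bundle defined by $D$ and $\sigma_0$. If $D+\theta$ is positive, then $\Hs(\sigma_0+\theta)$ is an HKT metric on it. So b) implies d).

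Given an HKT metric on a Joyce bundle, average it over the compact group $\R/\ell\ZZ\times SO(3)$. The case $a=0$ of the preceding proof then gives a positive connection. \QED

\begin{cor}\label{yamabe}
If $M$ is compact and $n=1$, these conditions hold if and only if the Yamabe constant of $M$ is positive.
\end{cor}
\pf Let $D$ be the Levi-Civita connection of a metric $g$ in the conformal class. By (\ref{change}),
$$R_{D+\theta}=\left(\tfrac1{12}Scal+{\rm div}\,\theta-2|\theta|^2\right)g .$$
If $Scal>0$, then $D$ is positive. If $R_{D+\theta}>0$, then for every function $v\not\equiv0$
$$0<\int_M\left(\tfrac1{12}Scal\,v^2-2v\langle dv,\theta\rangle-2v^2|\theta|^2\right)\le\tfrac1{12}\int_M\left(Scal\,v^2+6|dv|^2\right).$$
So the conformal Laplacian is positive. \QED

\section{HKT metrics without symmetry}

We first show that, without a further condition, the existence of an HKT metric does not restrict the curvature form $R_D$.

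\begin{thm}\label{exist}
The Swann bundle of a QKT manifold has an HKT metric if and only if the QKT structure is of instanton type. In particular, it always has one in dimension $4n\ge12$.
\end{thm}
\pf The condition is necessary for integrability. Let $(g,D)$ be a QKT pair of instanton type. Take a locally finite partition of unity $\chi_j$, $j\ge1$, with compact supports. Choose $\epsilon_j>0$ so that $\epsilon_j\square\chi_j$ has operator norm at most $2^{-j-1}$ with respect to $g$. Then $v=\sum\epsilon_j\chi_j$ is positive, and $g+s\,\square v>0$ for $|s|\le1$.

Write $v=e^{-2u}$ and pass to the pair $(e^{2u}g,D+du)$, which has the same Swann bundle. In the new notation, $g+sR_D>0$ for $|s|\le2$. With $w=\tanh t$, the form
$$G=e^{-2t}(g+wR_D+w'\,dt*dt)$$
is positive definite. It is closed by (\ref{H4}) and Proposition~\ref{closed}. The last claim follows from Theorem~\ref{auto}. \QED

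We call $M$ {\it regular} if every instanton 1-form on it is exact. {\it This holds if $H^1(Z,\Oo)=0$.} Indeed, the (0,1)-part of the pull-back of an instanton 1-form $\theta$ is $\bar\partial$-closed, so it equals $\bar\partial u$. The complex function $u$ is holomorphic on the fibres, so it comes from $M$. Then $\theta-du$ has type (1,0) for both $J_1$ and $-J_1$, and hence vanishes.

\begin{lem}\label{decomp}
Let $G$ be an $SO(3)$-invariant HKT metric on $\{t>t_0\}$, where $-\infty\le t_0<0$. Then
$$G=\Hs(d\psi+\theta)+e^{-2t}g_0 ,$$
where $\psi$ is a function on $(t_0,\infty)\times M$, $\theta$ is an instanton 1-form on $M$, and $g_0$ is a Hermitian form on $M$ with $e^{-2t}g_0$ closed. Moreover $\psi_t>0$ for $t>0$. If $M$ is regular, we can take $\theta=0$.
\end{lem}
\pf Put $\phi=\int_0^tf\,dt$. By Lemma~\ref{key}, $\eta-d\phi$ is invariant under dilations and under $SO(3)$, and it vanishes on vertical vectors. So $\eta=d\phi+2\theta$ for an instanton 1-form $\theta$ on $M$.

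Solve $\psi_t+2\psi=\phi$ with $\psi=0$ at $t=0$. Then $\psi_t=0$ at $t=0$ and $(e^{2t}\psi_t)_t=e^{2t}f>0$. Hence $\psi_t>0$ for $t>0$.

The form $\xi=d\psi+\theta$ satisfies $(L_X+2)\xi=\eta$. By Lemma~\ref{key}, $L_X+2$ kills the closed form $G'=G-\Hs\xi$. By (\ref{H1}) and (\ref{H2}), $(\Hs\xi)(X,\cdot)=d\phi+2\theta=\eta$. So the Hermitian form $G'$ vanishes on all vertical vectors. Being $SO(3)$-invariant, it equals $e^{-2t}g_0$. If $\theta=du$, replace $\psi$ by $\psi+u$. \QED

\begin{lem}\label{glue}
Let $M$ be compact. Suppose that a function $\psi$ on $[t_1,\infty)\times M$ satisfies $\Hs d\psi>0$ and $\psi_t>0$. Then some connection conformal to $D$ is positive.
\end{lem}
\pf A level set of $\psi$ need not project onto $M$, so we glue several of them. Choose $\delta>0$ with $\psi(t_1+1,\cdot)-\psi(t_1,\cdot)>\delta$. Let $j$ run over the finitely many integers with $j\delta\in\psi([t_1,t_1+1]\times M)$. The open sets
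$$O_j=\{x:\ \psi(t_1,x)<j\delta<\sup\nolimits_t\psi(t,x)\}$$
cover $M$. Over $O_j$, the level set $\psi=j\delta$ is the graph of a smooth function $\tau_j>t_1$.

Near this graph $\psi-j\delta=w\cdot(t-\tau_j)$ with $w>0$. On the graph we therefore have
$$\Hs d\psi=w\,\Hs d(t-\tau_j)+2\,dw*d(t-\tau_j).$$
Restrict this to the common kernel of the forms $I_\mu d(t-\tau_j)$. By (\ref{H1}) we get $R_{D-d\tau_j}>0$. So $u_j=2j-\tau_j$ satisfies $\Hs d(t+u_j)>0$ over $O_j$.

Let $x\in\partial O_j$. We claim that there is an $i$ with $x\in O_i$ such that $u_j<u_i-1$ at the points of $O_j$ near $x$. There are two cases. If $\psi(t_1,x)=j\delta$, then $x\in O_{j+1}$ and $\tau_{j+1}<t_1+1$ near $x$, so $i=j+1$ works. Otherwise $\psi(t,x)<j\delta$ for all $t$. Then $\tau_j\to\infty$ at $x$, and any $i$ with $x\in O_i$ works.

We use the regularized maximum $m$ of \cite[Lemma I.5.18]{De}. It is smooth, convex and non-decreasing in each argument, and it commutes with adding a constant to all arguments. An argument smaller than another by at least 1 may be omitted. Let $u(x)$ be the regularized maximum of the $u_j(x)$ with $x\in O_j$. By the claim, $u$ is smooth on $M$. By convexity,
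$$\Hs d(t+u)\ge\sum_j(\partial_jm)\,\Hs d(t+u_j)>0 .$$
Hence $R_{D+du}>0$ by (\ref{H1}). \QED

Let $M$ be compact and fix a metric $g$ on it. For a metric $G$ defined for large $r$, let $\lambda_G(r)$ be the largest number such that $G\ge\lambda_G(r)\,\pi^*g$ at radius $r$. Thus $\lambda_G^{-1/2}$ is the maximum of $\|d\pi\|$ at that radius.

\begin{thm}\label{growth}
Let $M$ be a compact quaternionic manifold with an instanton connection $D$. The following are equivalent.
\begin{itemize}
\item[a)] For some connection conformal to $D$, the structure $\I_2$ admits a $G_1$ metric.
\item[b)] $U_D$ has an HKT metric for which $X$ is a special homothety of type $(2,-2)$.
\item[c)] For large $r$, $U_D$ has an HKT metric $G$ with $\lambda_G(r)\to\infty$.
\end{itemize}
If $M$ is regular, they are also equivalent to the following.
\begin{itemize}
\item[d)] For large $r$, $U_D$ has an HKT metric $G$ with $r^2\lambda_G(r)\to\infty$.
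\end{itemize}
\end{thm}
\pf By Theorem~\ref{twistor}, Remark 2 and Theorem~\ref{homothety}, both a) and b) say that some $D+du$ is positive. Clearly b) implies c), and c) implies d).

Let $G$ be as in c) or d). After a dilation it is defined on $\{t>-1\}$. Averaging over $SO(3)$ does not decrease $\lambda_G$, so we may apply Lemma~\ref{decomp}. In case c), formula (\ref{H1}) gives, for $t\ge0$ and some constant $C$,
$$\Hs d(\psi+t)=G-e^{-2t}g_0+\Hs(dt-\theta)\ge G-e^{-2t}g_0+R_{D-\theta}\ge G-C\pi^*g .$$
In case d), with $M$ regular, we have $\theta=0$ and $\Hs d\psi\ge G-Ce^{-2t}\pi^*g$. In either case the right side is at least $\frac12G$ for large $t$. Apply Lemma~\ref{glue} to $\psi+t$ or to $\psi$, respectively. \QED

\noindent{\bf Remark 4.} Neither limit can be replaced by a positive lower bound.

For d), let $M$ be a compact simply connected hyperK\"ahler manifold with its Levi-Civita connection. An exact instanton is harmonic and so vanishes, hence $M$ is regular. The metric (\ref{cone}) with $a=-2$ is HKT and has $r^2\lambda_G=1$. But at a maximum point of $u$ we have $R_{D+du}=\Hs_Ddu\le0$.

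For c), let $M=(\HH^n\setminus0)/\ZZ$ be a Hopf manifold with its flat connection $D$. Again no $D+du$ is positive. For $\theta=\frac12d\log|q|$, however, (\ref{change}) gives $R_{D+\theta}\ge\frac12|q|^{-2}|dq|^2$. So $\Hs(dt+\theta)$ is an HKT metric with $\lambda_G$ constant. This example also shows that d) needs regularity.

\medskip

We turn to the converse of Theorem~\ref{exist}. The proof combines a partial Legendre transform, modelled on Kiselman's minimum principle \cite{Ki}, with a duality argument in the manner of Harvey and Lawson \cite{HL}.

\begin{thm}\label{converse}
Let $M$ be a compact regular quaternionic manifold with an instanton connection $D$. Then $U_D$ has an HKT metric if and only if $M$ has a QKT structure of instanton type. For $n\ge3$ this holds if and only if $M$ has a QKT structure.
\end{thm}
\pf All instanton connections on $M$ are conformal, so they have the same Swann bundle. In view of Theorems~\ref{auto} and \ref{exist}, it remains to construct a QKT pair $(g,D)$ from an HKT metric $G$. We average $G$ and write $G=\Hs d\psi+e^{-2t}g_0$ as in Lemma~\ref{decomp}. By (\ref{H3}) and Proposition~\ref{closed}, it suffices to find a function $v$ with $g_0+\square v>0$.

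Put $z=e^{2t}\in(0,\infty)$ and $\Psi=z\psi$. Then (\ref{H2}) becomes
$$zG=g_0+\Hs_Dd_M\Psi-2(\Psi-z\Psi_z)R_D+2\,dz*d_M\Psi_z+\Psi_{zz}\,dz*dz .$$
So $\Psi_{zz}>0$. Minimizing over the vertical component of a tangent vector, we find that
\begin{equation}\label{schur}
E:=g_0+\Hs_Dd_M\Psi-2(\Psi-z\Psi_z)R_D-\frac{d_M\Psi_z*d_M\Psi_z}{\Psi_{zz}}>0
\end{equation}
on $T_xM$, for all $z$ and $x$.

Suppose that no $v$ exists. By the Hahn-Banach theorem, there is a functional $\Lambda$ on continuous Hermitian forms which is positive on positive definite forms and satisfies
$$\Lambda(\square v)=0\ \hbox{ for all } v,\qquad\Lambda(g_0)\le0 .$$
Fix a Hermitian metric $g$. Then $\chi\mapsto\Lambda(\chi g)$ is a non-zero positive measure $\mu$; let $K$ be its support. For every $A$ we have $\Lambda(A)\ge\int_K\lambda_{\min}(A)\,d\mu$, where $\lambda_{\min}$ is the least eigenvalue with respect to $g$.

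The function $p(x)=\sup_z\Psi_z(z,x)$, with values in $(-\infty,\infty]$, is lower semicontinuous. So it attains its minimum on $K$ at a point $x_0$. Put $c=\Psi_z(1,x_0)$. Then $p>c$ on an open neighbourhood $O$ of $K$. For $\epsilon>0$ and $x\in O$, the equation $\Psi_z=c+\epsilon/z$ has a unique solution $z_\epsilon(x)$, which is smooth in $x$. Define
$$v_\epsilon(x)=\min_z\,(\Psi-cz-\epsilon\log z),$$
the minimum being attained at $z_\epsilon(x)$. At $z=z_\epsilon$ we have
$$v_\epsilon=\Psi-z\Psi_z+\epsilon(1-\log z),\qquad
\Hs_Ddv_\epsilon=\Hs_Dd_M\Psi-\frac{d_M\Psi_z*d_M\Psi_z}{\Psi_{zz}+\epsilon z^{-2}} .$$
Comparing with (\ref{schur}), we obtain
\begin{equation}\label{approx}
g_0+\square v_\epsilon\ge E(z_\epsilon,\cdot)-2\epsilon(1-\log z_\epsilon)R_D .
\end{equation}

By compactness there is a $z_1$ with $\Psi_z(z_1,\cdot)>c$ on $K$. For small $\epsilon$ we then have $z_\epsilon<z_1$ on $K$. Consequently $\epsilon/z_\epsilon=\Psi_z-c$ is bounded on $K$, uniformly in $\epsilon$. So the last term in (\ref{approx}) is $O(\epsilon|\log\epsilon|)$ on $K$.

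Since $\Psi_z(\frac12,x_0)<c<\Psi_z(2,x_0)$, we have $\frac12\le z_\epsilon\le2$ on a fixed neighbourhood $N$ of $x_0$, for small $\epsilon$. Hence $E(z_\epsilon,\cdot)\ge\delta g$ on $N$, with $\delta>0$ independent of $\epsilon$. Extend $v_\epsilon$ to $M$ by a cut-off function equal to 1 near $K$. Then
$$0\ge\Lambda(g_0)=\Lambda(g_0+\square v_\epsilon)\ge\delta\mu(N)-O(\epsilon|\log\epsilon|).$$
This is a contradiction, because $x_0\in K$ gives $\mu(N)>0$. \QED

\section{A quaternionic manifold without QKT metrics}

We show that regularity cannot be omitted from Theorem~\ref{converse}. The construction is a quaternionic analogue of that of Bosio \cite{Bo}, applied to the classical non-projective fan of the twisted prism (see \cite{Od}). Quaternionic versions of the related LVM manifolds are studied in \cite{Ve}.

\begin{thm}\label{example}
There is a compact quaternionic manifold of dimension $20$ which has no compatible QKT metric, although one of its Swann bundles has an HKT metric.
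\end{thm}
\pf {\it Step 1: the manifold.} Let $p_j=e^{\pi ij/3}$, $0\le j\le5$, be the vertices of a regular hexagon in $\R^2$. Put
$$\mathcal A=\{q\in\HH^6:\ (q_0,q_1)\ne0,\ (q_2,q_3)\ne0,\ (q_4,q_5)\ne0\},$$
with the hypercomplex structure given by left multiplication. Let $(t,s)\in\R\times\R^2$ act by $q_j\mapsto e^{t+\langle p_j,s\rangle}q_j$.

Along an orbit, the three functions $\frac12\log(|q_{2i}|^2+|q_{2i+1}|^2)$ define a map $\R^3\to\R^3$. Its Jacobian has rows $(1,y_i)$ with $y_i\in[p_{2i},p_{2i+1}]$. Three points on alternate sides of the hexagon are never collinear, so the inverse of the Jacobian is uniformly bounded. By Hadamard's theorem the map is a diffeomorphism. Hence the action identifies $\mathcal A$ with $\R\times\R^2\times(S^7)^3$, and we regard $t$ and $s$ as functions on $\mathcal A$.

Put $\tilde M=\mathcal A/\HH^*\subset\HH{\rm P}^5$ and $M=\tilde M/\ZZ^2$. Then $M$ is quaternionic and diffeomorphic to $T^2\times(S^7)^3/Sp(1)$.

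The Swann bundle of $\HH{\rm P}^5$ is $(\HH^6\setminus0)/\{\pm1\}$, with radius $|q|$ \cite{Sw}. For $w\in\R^2$ put $t_w=t+\langle w,s\rangle$. Since $t_w-\log|q|$ is a function on $\tilde M$, the forms $I_\alpha dt_w$ are the connection forms of an instanton connection $D_w$ on $\tilde M$. It descends to $M$. Its Swann bundle over $M$ is the quotient of $\mathcal A/\{\pm1\}$ by $\ZZ^2$, acting by
\begin{equation}\label{action}
q_j\mapsto e^{\langle p_j-w,s\rangle}q_j .
\end{equation}

By a {\it triangle} we mean a choice $\Delta$ of one index from each of the pairs $\{0,1\}$, $\{2,3\}$, $\{4,5\}$, and also the convex hull of the corresponding vertices. Two of the eight triangles are equilateral. Each of the other six has the origin as the midpoint of a side.

\smallskip

{\it Step 2: an HKT metric.} Choose a small $w$ on none of the three long diagonals, and put $\mu_j=p_j-w$. Each triangle $\Delta$ contains $w/2$ or $-w/2$ in its interior. So $-w=\sum_{j\in\Delta}c_j\mu_j$ with $c_j>0$, and these $\mu_j$ span $\R^2$. For $q\in\mathcal A$ there is a triangle $\Delta$ with $q_j\ne0$ for all $j\in\Delta$. It follows that
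$$s\mapsto\tfrac12\sum_je^{2\langle\mu_j,s\rangle}|q_j|^2+\langle w,s\rangle$$
is proper and bounded below, with positive definite Hessian. Its minimum point $s(q)$ and its minimum value $\psi(q)$ are therefore smooth on $\mathcal A$. Under (\ref{action}) the function $\psi$ changes by a constant, so $d\psi$ descends to $U_{D_w}$.

On $(\HH^*)^6$, $\psi$ is a convex function of the variables $t_j=\log|q_j|$, being a partial minimum of a convex function. Moreover $\partial\psi/\partial t_j=e^{2\langle\mu_j,s(q)\rangle}|q_j|^2$ and $\Hs dt_j=2|q_j|^{-2}|dq_j|^2$. Hence
$$\Hs d\psi\ge2\sum_je^{2\langle\mu_j,s(q)\rangle}|dq_j|^2 .$$
By continuity this holds on all of $\mathcal A$. So $\Hs d\psi$ is an HKT metric on $U_{D_w}$.

\smallskip

{\it Step 3: there is no QKT metric.} The twistor space of $\tilde M$ is the complement in $\mathbb{CP}^{11}$ of three linear subspaces of codimension 4. Removing an analytic set of codimension at least 3 from a complex manifold does not change $H^1(\cdot,\Oo)$ \cite{Sc}. So $\tilde M$ is regular, and every instanton 1-form on $M$ is closed. Since $H^1(M,\R)$ is spanned by the components of $ds$, every instanton connection on $M$ is conformal to some $D_w$.

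Suppose that $M$ has a QKT pair. By Theorem~\ref{auto} we may take it to be $(g,D_w)$ for some $w\in\R^2$. The compact group $T^2\times Sp(1)^6$, whose second factor acts by right multiplication, preserves $D_w$. By averaging we make $g$ invariant. Then $G=e^{-2t_w}g$ is a closed non-negative Hermitian form on $\mathcal A$, with kernel $\HH X$.

Fix a triangle $\Delta$, and let $m_j$ be the barycentric coordinates of $w$ with respect to it. Restrict $G$ to the set $(\HH^*)^3$ on which $q_j=0$ for $j\notin\Delta$. At a point with real coordinates, $G$ is invariant under left multiplication and under conjugation by unit quaternions. It is therefore a combination of the forms $\langle dq_j,dq_k\rangle$. Its homogeneity under $\R\times\R^2$ gives
$$G=e^{-2\sum m_lt_l}\sum_{j,k\in\Delta}C_{jk}\,dt_j*dt_k ,$$
where $C$ is a constant non-negative symmetric matrix of rank 2.

Put $\nu_j=dt_j+iI_1dt_j$ and $\Theta_j=I_2dt_j+iI_3dt_j$. Then
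$$\Omega_G=e^{-2\sum m_lt_l}\sum C_{jk}\,\nu_j\wedge\Theta_k,\qquad\partial\nu_j=0,\qquad\partial\Theta_k=\nu_k\wedge\Theta_k ,$$
the last formula being (\ref{dTheta}) on $\HH^*$. So $\partial\Omega_G=0$ means that
$$\Big(\nu_k-\sum_lm_l\nu_l\Big)\wedge\sum_jC_{jk}\nu_j=0\qquad\hbox{for each }k\in\Delta .$$
If $w$ is not a vertex of $\Delta$, this gives $C_{jk}=c_k(\delta_{jk}-m_j)$. By symmetry of $C$ we get $c_k=\kappa m_k$ for some constant $\kappa$. All principal $2\times2$ minors of $C$ then equal $\kappa^2\prod m_l$, and so $\prod m_l>0$.

Thus for each triangle one of two things happens. Either $w$ is an interior point of it, or $w$ lies in the closed angle vertically opposite to its angle at some vertex $p_j$. In the second case $\langle w,p_j\rangle\ge1$, so $w$ is not interior to the hexagon. If the triangle is equilateral, the second case also implies that the angle between $w$ and $p_j$ is less than $\pi/6$.

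The second case therefore cannot occur for both equilateral triangles. So $w$ is interior to the hexagon, and hence to all eight triangles. But the triangles $\{0,2,5\}$, $\{2,4,1\}$ and $\{4,0,3\}$ lie in three half-planes through the origin which differ by rotations through $2\pi/3$. They have no common interior point, and this is a contradiction. \QED

\end{document}
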